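\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\Wr}{\mathcal{W}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmax}{argmax}

\title{Chernoff's density is strongly log-concave\\ with the conjectured sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be the density of $\argmax\{W(t)-t^2\}$. We prove that the fourth derivative of $-\log f$ is positive everywhere. Hence $(-\log f)''$ is smallest at the origin, which is the sharp form of strong log-concavity conjectured by Balabdaoui and Wellner. We also show that $f$ is a P\'olya frequency function of order three, and we answer their questions on van Zwet's ordering and on hyperbolic complete monotonicity.
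\end{abstract}

\noindent\textit{Keywords:} Airy function; Brownian motion; convex ordering; hyperbolically completely monotone; P\'olya frequency function; strongly log-concave; Wronskian.

\section{Introduction: Two limit laws and their curvatures}
\label{sec:intro}

For a smooth positive function $p$, call $(-\log p)''$ the \emph{curvature} of $p$. Thus $p$ is log-concave when its curvature is nonnegative, and strongly log-concave when its curvature has a positive lower bound. This paper compares the curvatures of two limit laws.

The first is the normal law, which governs averages at the rate $n^{1/2}$. The $N(0,\sigma^2)$ density $\phi_\sigma$ has constant curvature $1/\sigma^2$.

The second governs many estimators that converge at the rate $n^{1/3}$. Let $W$ be a standard two-sided Brownian motion with $W(0)=0$, and put
\[
Z_c=\argmax_{t\in\RR}\{W(t)-ct^2\},\qquad c>0 .
\]
Multiples of $Z_1$ occur as limits in estimation of
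\begin{itemize}
\item a mode (Chernoff \cite{Ch});
\item a decreasing density (Prakasa Rao \cite{PR});
\item a monotone regression function (Brunk \cite{Br}).
\end{itemize}
Kim and Pollard \cite{KP} give a general theory. The density $f=f_1$ of $Z_1$ is known as Chernoff's density. By the work of Chernoff \cite{Ch} and Groeneboom \cite{Gr} (see also Daniels and Skyrme \cite{DS}), the density $f_c$ of $Z_c$ satisfies
\begin{equation}\label{eq:fc}
f_c(t)=\tfrac12 g_c(t)g_c(-t),\qquad
\int_\RR e^{iut}g_c(t)\dd t=\frac{(2/c)^{1/3}}{\Ai(i(2c^2)^{-1/3}u)},
\end{equation}
where $\Ai$ is the Airy function. We denote the two curvatures by
\[
v_c=(-\log g_c)'',\qquad w_c(t)=(-\log f_c)''(t)=v_c(t)+v_c(-t).
\]

Balabdaoui and Wellner \cite{BW} proved that $w_c\ge0$. Their Conjecture 3.1 asserts that
\begin{equation}\label{eq:conj}
w_1(t)\ge w_1(0)\equiv 1/\sigma_0^2\qquad\text{for all }t\in\RR ,
\end{equation}
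where, by their computation, $w_1(0)=3.4052\ldots$ and $\sigma_0=0.5419\ldots$. They pointed out that \eqref{eq:conj} would follow from convexity of $v_c$. Recently Zhang and Zhou \cite{ZZ} proved that $v_1(t)>0$ and, using an identity of Menon and Srinivasan \cite{MS}, that $v_1(t)\ge4t$. This gives $w_1(t)>4|t|$, and then $\inf w_1>0$ by compactness. So $f$ is known to be strongly log-concave, but that argument gives no value for the constant and does not locate the minimum of $w_1$.

Our main purpose is to prove that $v_c''>0$, and with it \eqref{eq:conj}. The proof writes $v_c''$ as an integral, with a positive weight, of $4\times4$ determinants which are nonnegative by total positivity.

The paper is arranged as follows. Section~\ref{sec:convex} contains this proof, and deduces the convex ordering between Chernoff's law and the normal law that was asked about in \cite{BW}. Section~\ref{sec:hcm} answers another question from \cite{BW} by finding all $c$ for which $g_c$ lies in Bondesson's class $\log(\HM_\infty)$. Section~\ref{sec:pf3} combines these results to raise the known order of total positivity of $f$ from two to three. Section~\ref{sec:disc} gives some complements and open problems.

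\section{The curvature of Chernoff's density is convex}
\label{sec:convex}

A function $p$ is a \emph{P\'olya frequency function of order $m$}, written $p\in\PF_m$, if
\[
\det\bigl(p(x_i-y_k)\bigr)_{i,k=1}^n\ge0
\]
whenever $n\le m$, $x_1<\dots<x_n$ and $y_1<\dots<y_n$. It is \emph{strictly} $\PF_m$ if these determinants are positive, and it is $\PF_\infty$ if it is $\PF_m$ for every $m$. For densities, $\PF_2$ is the same as log-concavity.

\begin{theorem}\label{thm:main}
For every $c>0$ we have $v_c''>0$ and $w_c''>0$ on $\RR$. On $[0,\infty)$ the function $w_c(t)$ is strictly increasing, while $w_c(t)-4c^2t$ decreases strictly to $0$. In particular,
\[
\max\{w_c(0),\,4c^2|t|\}<w_c(t)<w_c(0)+4c^2|t|\qquad\text{for all }t\ne0 .
\]
\end{theorem}

We first remove the parameter $c$. Put $j=1/\Ai$ and
\begin{equation}\label{eq:G}
G(x)=\frac1{2\pi i}\int_{i\RR}e^{-zx}j(z)\dd z,
\qquad\text{so that}\qquad \int_\RR e^{zx}G(x)\dd x=j(z),\quad z\in i\RR .
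\end{equation}
Let $V=-\log G$ and $v=V''$. With $\kappa=(2c^2)^{1/3}$, formula \eqref{eq:fc} gives
\begin{equation}\label{eq:scale}
g_c(t)=(2/c)^{1/3}\kappa\,G(\kappa t),\qquad v_c(t)=\kappa^2v(\kappa t),\qquad
w_c(t)=c^{4/3}w_1(c^{2/3}t).
\end{equation}

Let $-a_1>-a_2>\cdots$ be the zeros of $\Ai$. They are simple, $a_k\asymp k^{2/3}$, $a_1=2.33810\ldots$ and $a_2=4.08794\ldots$; see \cite[Section 9.9]{NIST}. We write $\mu=a_2-a_1$. With $\nu=-\Ai'(0)/\Ai(0)$, the Hadamard factorization is
\begin{equation}\label{eq:had}
\Ai(z)=\Ai(0)e^{-\nu z}\prod_{k\ge1}(1+z/a_k)e^{-z/a_k};
\end{equation}
see \cite[Proposition 2.1]{BW}. Combining \eqref{eq:had} with a theorem of Schoenberg \cite{Sch}, Balabdaoui and Wellner obtained the following result \cite[Proposition 2.2]{BW}.

\begin{proposition}[Balabdaoui and Wellner]\label{prop:pf}
The function $G$ is $\PF_\infty$.
\end{proposition}

Log-concavity of $f$ uses the $2\times2$ determinants in this proposition. We shall use the $4\times4$ ones, after two preparatory lemmas. Let $\ell=j'/j=-\Ai'/\Ai$. The Airy equation $\Ai''(z)=z\Ai(z)$ becomes the Riccati equation
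\begin{equation}\label{eq:ric}
\ell'=\ell^2-z .
\end{equation}

\begin{lemma}\label{lem:basic}
The function $G$ is a positive Schwartz function and extends to an entire function. For every $b\in(0,\mu)$ we have $v(x)=O(e^{bx})$ as $x\to-\infty$.
\end{lemma}

\begin{proof}
By the asymptotics of $\Ai$ and $\Ai'$ \cite[Section 9.7]{NIST}, $j(z)=O(\exp(-|z|^{3/2}/3))$ and $\ell(z)=O(|z|^{1/2})$ as $z\to\infty$ in any vertical strip. By \eqref{eq:ric}, each $j^{(n)}/j$ is a polynomial in $z$ and $\ell$. So $u\mapsto j(iu)$ is a Schwartz function, and hence so is $G$. The integral \eqref{eq:G} defining $G$ converges locally uniformly for complex $x$, so $G$ is entire. The set $\{G>0\}$ is an interval by log-concavity, and the zeros of $G$ are isolated. Thus $G>0$ on $\RR$.

Differentiating \eqref{eq:G} and moving the contour to $\operatorname{Re}z=-a_1-b$ gives
\[
G^{(n)}(x)=e^{a_1x}\Bigl(\frac{a_1^n}{\Ai'(-a_1)}+O(e^{bx})\Bigr),\qquad n=0,1,2 .
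\]
Substituting this in $v=(G'^2-GG'')/G^2$ proves the last assertion.
\end{proof}

Write $G_s(x)=G(x+s)$, and define
\[
\theta(s)=\sum_{k\ge1}e^{-a_ks},\qquad s>0 .
\]
Then $\int_0^\infty s^n\theta(s)\dd s=n!\sum_k a_k^{-n-1}<\infty$ for $n\ge1$. The first identity below is the usual integral equation for an infinitely divisible density. The second is due to Menon and Srinivasan \cite[Section 6]{MS}, and is the one used in \cite{ZZ}. We include the short proofs.

\begin{lemma}\label{lem:id}
For all $x\in\RR$,
\begin{align}
xG(x)&=\nu G(x)-\int_0^\infty\bigl(G_s(x)-G(x)\bigr)\theta(s)\dd s,\label{eq:id1}\\
x^2G(x)&=-G'(x)+2\int_0^\infty G_s(x)\,s\,\theta(s)\dd s.\label{eq:id2}
\end{align}
Both identities may be differentiated under the integral sign any number of times.
\end{lemma}

\begin{proof}
The bounds $|G^{(n)}|\le C_n$ and $|G_s^{(n)}-G^{(n)}|\le C_{n+1}s$ justify the differentiations. Since $\|G_s-G\|_1\le s\|G'\|_1$, all terms are integrable in $x$, and Fubini's theorem applies to their transforms $\int e^{zx}(\cdot)\dd x$, $z\in i\RR$. It suffices to compare these transforms. Those of $xG$, $x^2G$, $G'$ and $G_s$ are $j'$, $j''$, $-zj$ and $e^{-zs}j$. By \eqref{eq:had},
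\begin{equation}\label{eq:ell}
\ell(z)=\nu+\sum_{k\ge1}\Bigl(\frac1{a_k}-\frac1{a_k+z}\Bigr)
=\nu+\int_0^\infty(1-e^{-zs})\theta(s)\dd s .
\end{equation}
So \eqref{eq:id1} is the relation $j'=\ell j$. Likewise \eqref{eq:id2} is the relation $j''=(z+2\ell')j$, which follows from $j''=(\ell^2+\ell')j$ and \eqref{eq:ric}.
\end{proof}

What matters is that the same kernel $\theta$ occurs in both identities, the second time multiplied by the increasing function $s$. Let $\Wr[u_1,u_2,u_3,u_4]=\det(u_k^{(i-1)})_{i,k=1}^4$ denote the Wronskian, and put
\[
D(x;s,t)=\Wr[G,G',G_s,G_t](x).
\]

\begin{proposition}\label{prop:formula}
For every $x\in\RR$ we have $D(x;s,t)\ge0$ whenever $0<s<t$, and
\begin{equation}\label{eq:formula}
v''(x)=\frac1{G(x)^4}\iint_{0<s<t}(t-s)\,D(x;s,t)\,\theta(s)\theta(t)\dd s\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Let $x_1<\dots<x_4$ and $s_1<\dots<s_4$. Reversing four columns is an even permutation, so Proposition~\ref{prop:pf} with $y_k=-s_{5-k}$ gives $\det(G(x_i+s_k))\ge0$. Take $x_i=x+(i-1)\varepsilon$, replace the rows by their forward differences of orders $0,1,2,3$, divide by $\varepsilon^6$ and let $\varepsilon\downarrow0$. This gives
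\[
\Wr[G_{s_1},G_{s_2},G_{s_3},G_{s_4}](x)\ge0 .
\]
Now take $(s_1,s_2,s_3,s_4)=(0,\delta,s,t)$, subtract the first column from the second, divide by $\delta$ and let $\delta\downarrow0$. We obtain $D(x;s,t)\ge0$.

To prove \eqref{eq:formula} we compute $\Wr[G,G',xG,x^2G]$ in two ways. Taking out the common factor $G$ gives
\[
\Wr[G,G',xG,x^2G]=G^4\,\Wr[1,-V',x,x^2]=-G^4\,\Wr[1,x,x^2,V']=-2G^4v'' .
\]
Alternatively, insert \eqref{eq:id1} in the third column and \eqref{eq:id2} in the fourth. Multiples of $G$ and $G'$ in these columns contribute nothing, so by multilinearity
\[
\Wr[G,G',xG,x^2G](x)=-2\int_0^\infty\!\!\int_0^\infty t\,D(x;s,t)\,\theta(s)\theta(t)\dd s\dd t .
\]
The integral converges absolutely, because $|D(x;s,t)|=|\Wr[G,G',G_s-G,G_t](x)|\le Cs$. Finally $D(x;t,s)=-D(x;s,t)$, and exchanging the variables in the region $s>t$ yields \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
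By Proposition~\ref{prop:formula}, $v$ is convex. It tends to $0$ at $-\infty$ by Lemma~\ref{lem:basic}, so it is nondecreasing and nonnegative. If $v(x)=0$ for some $x$, then $v$ vanishes on $(-\infty,x]$, and hence everywhere by analyticity. This is impossible since $G$ is integrable. Thus $v>0$.

Suppose that $v''(x)=0$ for some $x$. By \eqref{eq:formula}, $D(x;s,t)=0$ for $0<s<t$, and hence for all real $s,t$ by analyticity. With $\mathbf g=(G,G',G'',G''')^{\mathsf T}$ this says that
\[
\det\bigl(\mathbf g(x),\mathbf g'(x),\mathbf g(y_1),\mathbf g(y_2)\bigr)=0\qquad\text{for all }y_1,y_2\in\RR .
\]
The vectors $\mathbf g(y)$ span $\RR^4$, since a relation $\sum_{n=0}^3 p_nG^{(n)}\equiv0$ transforms into $j(z)\sum_{n=0}^3p_n(-z)^n\equiv0$. Therefore $\mathbf g(x)$ and $\mathbf g'(x)$ are linearly dependent. Their first two coordinates then give $G(x)G''(x)=G'(x)^2$, contradicting $v(x)>0$. Hence $v''>0$, and by \eqref{eq:scale} also $v_c''>0$ and $w_c''>0$. Since $w_c$ is even, $w_c'>0$ on $(0,\infty)$.

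Next let $q(x)=v(x)-2x$. By \eqref{eq:id2},
\[
x^2-V'(x)=2\int_0^\infty\frac{G(x+s)}{G(x)}\,s\,\theta(s)\dd s .
\]
As observed in \cite{ZZ}, the right side is nonincreasing because $G$ is log-concave, so $q\ge0$. The right side is also positive, so $\int_0^\infty q<\infty$. Being strictly convex, $q$ must therefore decrease strictly, with limit $0$ at $+\infty$. It follows that
\[
w_c(t)-4c^2t=\kappa^2\bigl(q(\kappa t)+v(-\kappa t)\bigr)
\]
decreases strictly to $0$.
\end{proof}

The curvature of $f_c/\phi_\sigma$ is $w_c-\sigma^{-2}$, and we now know that $\min w_c=w_c(0)=c^{4/3}\sigma_0^{-2}$. This proves Conjecture 3.1 of \cite{BW}.

\begin{corollary}\label{cor:conj}
The function $f_c/\phi_\sigma$ is log-concave if and only if $\sigma\ge c^{-2/3}\sigma_0$. In particular, $f=\rho\,\phi_{\sigma_0}$ with $\rho$ log-concave, and $\sigma_0$ cannot be replaced by a smaller number.
\end{corollary}

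Let $F$ and $\Phi$ be the distribution functions of $Z_1$ and of $N(0,1)$. Section 4 of \cite{BW} asks whether they are ordered in the sense of van Zwet \cite{vZ}, that is, whether $\Phi^{-1}\circ F$ is convex on $(0,\infty)$. The monotonicity of $w_1$ shows that they are.

\begin{corollary}\label{cor:vz}
The function $S=\Phi^{-1}\circ F$ satisfies $S''>0$ on $(0,\infty)$. Consequently:
\begin{itemize}
\item[(i)] the increasing map $F^{-1}\circ\Phi$, which transports $N(0,1)$ to the law of $Z_1$, has Lipschitz constant exactly $1/(\sqrt{2\pi}f(0))$;
\item[(ii)] $Ee^{sZ_1}\le\exp\{s^2\Var(Z_1)/2\}$ for all $s\in\RR$.
\end{itemize}
\end{corollary}

\begin{proof}
The map $S$ is a smooth odd increasing bijection of $\RR$ with $\phi_1(S)S'=f$. Hence $y=S''/S'$ satisfies $y=SS'+(\log f)'$ and $y'=SS'y+S'^2-w_1$. Put $p=e^{-S^2/2}y$ and $r=S'^2-w_1$. Then $p(0)=0$ and
\[
p'=e^{-S^2/2}r,\qquad r'=2S'^2e^{S^2/2}p-w_1' .
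\]
Suppose that $p(t_1)\le0$ for some $t_1>0$. The minimum of $p$ over $[0,t_1]$ is then attained at some $t_0\in(0,t_1]$, where $p(t_0)\le0$ and $r(t_0)\le0$. Since $w_1'(t_0)>0$, we have $r'(t_0)<0$. So $r$ and $p$ are negative just to the right of $t_0$. Both decrease as long as both are negative, so they are negative and decreasing on all of $(t_0,\infty)$. Thus
\[
(\log S')'=y\le p\le p(t_0+1)<0\qquad\text{on }[t_0+1,\infty).
\]
This makes $S$ bounded, a contradiction. Hence $p>0$ and $S''>0$ on $(0,\infty)$.

Part (i) follows because $\min S'=S'(0)=\sqrt{2\pi}f(0)$. For (ii) we use the single-crossing argument of Karlin and Novikoff \cite{KN}. Let $\tau^2=\Var(Z_1)$, $X\sim N(0,\tau^2)$ and $d(u)=P(Z_1^2>u)-P(X^2>u)$. Then $\int_0^\infty d(u)\dd u=0$, and $d(u)$ has the sign of the strictly decreasing function $1/\tau-S(\sqrt u)/\sqrt u$. So $d$ changes sign once, from $+$ to $-$, at some $u_0>0$. The function $\psi(u)=\cosh(s\sqrt u)$ is convex, and by symmetry
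\[
Ee^{sZ_1}-Ee^{sX}=E\psi(Z_1^2)-E\psi(X^2)=\int_0^\infty\bigl(\psi'(u)-\psi'(u_0)\bigr)d(u)\dd u\le0 .\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} says in particular that $(-\log f)'$ is convex on $[0,\infty)$. This is the hypothesis of the GHS inequality of Ellis, Monroe and Newman \cite{EMN}, which gives another route to (ii).

\section{When is Groeneboom's function in $\log(\HM_\infty)$?}
\label{sec:hcm}

A density $p$ on $(0,\infty)$ is \emph{hyperbolically completely monotone} (HCM) if, for each $x>0$, $p(xy)p(x/y)$ is a completely monotone function of $y+1/y$. As in \cite{BW}, we write $g\in\log(\HM_\infty)$ if $g$ is proportional to the density of $\log X$ for some $X$ with an HCM density. Question (a) in Section 4 of \cite{BW} asks whether $g_1\in\log(\HM_\infty)$. The answer is no. However, this class is not invariant under dilations, and the answer changes for small $c$.

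\begin{theorem}\label{thm:hcm}
We have $g_c\in\log(\HM_\infty)$ if and only if
\[
c\le c_*\equiv\bigl(2(a_2-a_1)^3\bigr)^{-1/2}=0.3054\ldots .
\]
\end{theorem}

We use two known results. The first is in Bondesson \cite[Chapter 5]{Bo}, where part (ii) is Theorem 5.1.3. The second is Lemma 1 of Bosch and Simon \cite{BS}. Below, $\gamma_a$ and $\beta_{a,b}$ denote Gamma$(a)$ and Beta$(a,b)$ random variables, and all factors in a product are independent.

\begin{proposition}[Bondesson]\label{prop:bo}
\textup{(i)} Every HCM density has the form $Cy^{\alpha-1}\exp\{-\psi_1(y)-\psi_2(1/y)\}$, where $\alpha\in\RR$ and
\[
\psi_i(y)=b_iy+\int_{[1,\infty)}\log\frac{y+r}{1+r}\,\Lambda_i(\mathrm dr),
\]
with $b_i\ge0$ and nonnegative measures $\Lambda_i$ that integrate $1/(1+r)$.

\textup{(ii)} A nondegenerate law on $(0,\infty)$ which is a weak limit of laws with HCM densities has an HCM density.
\end{proposition}

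\begin{proposition}[Bosch and Simon]\label{prop:bs}
If all the parameters are positive and $a<\min_k\alpha_k$, then $\gamma_a\beta_{\alpha_1,d_1}\cdots\beta_{\alpha_n,d_n}$ has an HCM density.
\end{proposition}

Part (i) of Proposition~\ref{prop:bo} restricts how fast the curvature can vary.

\begin{lemma}\label{lem:hcm}
If $g\in\log(\HM_\infty)$, then $u=(-\log g)''$ satisfies $|u'|\le u$ and $u''\le u$.
\end{lemma}

\begin{proof}
Let $K(t)=e^t/(1+e^t)^2$. Putting $y=e^t$ in Proposition~\ref{prop:bo}(i) gives
\[
u(t)=b_1e^t+b_2e^{-t}+\int K(t-\log r)\,\Lambda_1(\mathrm dr)+\int K(t+\log r)\,\Lambda_2(\mathrm dr).
\]
Now $K'(t)=-K(t)\tanh(t/2)$, $K''=K(1-6K)$ and $0<K\le1/4$. Hence $|K'|\le K$ and $|K''|\le K$. These bounds justify differentiation under the integrals and give both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hcm}]
The condition $c\le c_*$ is the same as $\kappa\mu\le1$.

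Suppose that $g_c\in\log(\HM_\infty)$. By Lemma~\ref{lem:hcm}, $v_c(t)\ge v_c(0)e^t>0$ for $t\le0$. By Lemma~\ref{lem:basic}, $v_c(t)=O(e^{\kappa bt})$ as $t\to-\infty$ for every $b\in(0,\mu)$. Hence $\kappa\mu\le1$.

Conversely, suppose that $\kappa\mu\le1$. We follow the method that Bosch and Simon used for stable densities. Put $\lambda_k=\kappa a_k$. By Sturm's comparison theorem for $y''+xy=0$, the gaps $a_{k+1}-a_k$ decrease. Therefore $d_k=1+\lambda_k-\lambda_{k+1}\ge0$ for all $k$. With the convention $\beta_{a,0}=1$, Proposition~\ref{prop:bs} shows that
\[
P_n=\gamma_{\lambda_1}\prod_{k=1}^n\beta_{\lambda_{k+1},d_k}
\]
has an HCM density. Its Mellin transform telescopes: for $z\in i\RR$,
\[
EP_n^z=\frac{\Gamma(\lambda_1+z)}{\Gamma(\lambda_1)}
\prod_{k=1}^n\frac{\Gamma(\lambda_{k+1}+z)\Gamma(\lambda_k+1)}{\Gamma(\lambda_{k+1})\Gamma(\lambda_k+1+z)}
=\frac{\Gamma(\lambda_{n+1}+z)}{\Gamma(\lambda_{n+1})}\prod_{k=1}^n\frac1{1+z/\lambda_k}.
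\]
So $\log P_n$ has the law of $\log\gamma_{\lambda_{n+1}}-\sum_{k\le n}\xi_k/\lambda_k$, with independent standard exponential variables $\xi_k$. Since $\Var(\log\gamma_a)=\sum_{i\ge0}(a+i)^{-2}\to0$ as $a\to\infty$,
\[
\log P_n-E\log P_n+\frac\nu\kappa\ \to_d\ Y\equiv\frac\nu\kappa+\sum_{k\ge1}\frac{1-\xi_k}{\lambda_k}.
\]
By \eqref{eq:had}, $Ee^{zY}=\Ai(0)/\Ai(z/\kappa)$, so the density of $Y$ is proportional to $g_c$. Positive multiples of $P_n$ have HCM densities, and hence so does $e^Y$ by Proposition~\ref{prop:bo}(ii).
\end{proof}

\section{Chernoff's density is $\PF_3$}
\label{sec:pf3}

Theorem 2.1 of \cite{BW} states that $f_c\in\PF_2$. In this formulation, too, it can be strengthened.

\begin{theorem}\label{thm:pf3}
For every $c>0$ the density $f_c$ is strictly $\PF_3$. It is not $\PF_\infty$.
\end{theorem}

We need the following two classical results; see Karlin \cite[Chapter 2, Section 2]{Ka} and Schoenberg \cite{Sch}.

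\begin{proposition}[Karlin]\label{prop:ka}
Let $p$ be smooth on $\RR$, and put $H_n=\det((-1)^kp^{(i+k)})_{i,k=0}^{n-1}$. If $H_1,\dots,H_m$ are positive everywhere, then $p$ is strictly $\PF_m$.
\end{proposition}

\begin{proposition}[Schoenberg]\label{prop:sch}
If $p$ is a $\PF_\infty$ density, then $\hat p(z)=\int e^{zx}p(x)\dd x$ converges in a strip around $i\RR$, and there $1/\hat p$ agrees with an entire function
\[
e^{-\alpha z^2+\delta z}\prod_k(1+b_kz)e^{-b_kz},\qquad \alpha\ge0,\quad \delta,b_k\in\RR,\quad \sum_kb_k^2<\infty .
\]
\end{proposition}

We also need a lower bound for $w_1(0)$. The next proposition gives one that does not rely on numerical integration.

\begin{proposition}\label{prop:83}
We have $w_1(0)\ge8/3$.
\end{proposition}

\begin{proof}
Put $v_0=v(0)$, $\eta=G'(0)/G(0)$, $\omega(s)=\theta(s)G(s)/G(0)$ and $m_n=\int_0^\infty s^n\omega(s)\dd s$. We claim that
\begin{equation}\label{eq:mom}
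m_1=\eta/2,\qquad m_2=1/3,\qquad m_3=(\eta^2-v_0)/4 .
\end{equation}
The first equality is \eqref{eq:id2} at $x=0$. For the others, note that by \eqref{eq:ell} the function $\int_0^\infty s^n\theta(s)G_s\dd s$ has transform $(-1)^{n-1}\ell^{(n)}j$. Thus
\[
G(0)\,m_n=\frac{(-1)^{n-1}}{2\pi i}\int_{i\RR}\ell^{(n)}(z)j(z)\dd z .
\]
From \eqref{eq:ric} we get $\ell''=2\ell\ell'-1$ and $\ell'''=6\ell^4-8z\ell^2+2z^2-2\ell$. Together with $j'=\ell j$, these give
\[
-\ell''j=\tfrac13j-\tfrac23(\ell'j)',\qquad
\ell'''j=\tfrac14z^2j+\tfrac14\bigl((6\ell^3-7z\ell-1)j\bigr)' .
\]
The exact derivatives integrate to zero along $i\RR$. So $m_2=1/3$ and $m_3=G''(0)/(4G(0))$, which proves \eqref{eq:mom}.

Now divide \eqref{eq:id1} and \eqref{eq:id2} by $G(x)$ and differentiate at $x=0$. With $\Delta(s)=V'(s)-V'(0)$, we obtain
\[
1=\int_0^\infty\Delta(s)\,\omega(s)\dd s,\qquad v_0=2\int_0^\infty s\,\Delta(s)\,\omega(s)\dd s .
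\]
The proof of Theorem~\ref{thm:main} showed that $0\le v(x)-2x\le v_0$ for $x\ge0$. Hence $s^2\le\Delta(s)\le v_0s+s^2$, and so $1\le v_0m_1+m_2$ and $v_0\ge2m_3$. By \eqref{eq:mom}, these inequalities read $v_0\eta\ge4/3$ and $\eta^2\le3v_0$. Therefore $3v_0^3\ge16/9$. Since $w_1(0)=2^{5/3}v_0$, we conclude that $w_1(0)^3\ge512/27$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pf3}]
The densities $f_c$ differ only by scaling, so we may take $c=c_*$. Write $p=f_{c_*}$ and $w=w_{c_*}$. Theorem~\ref{thm:hcm} and Lemma~\ref{lem:hcm} give $v_{c_*}''\le v_{c_*}$. Hence $w''\le w$ and
\[
(\log w)''\le w''/w\le1 .
\]
Since $c_*>3/10$ and $(3/10)^4>(1/5)^3$, Theorem~\ref{thm:main} and Proposition~\ref{prop:83} give
\[
w\ge c_*^{4/3}w_1(0)>\tfrac15\cdot\tfrac83>\tfrac12 .
\]
In the notation of Proposition~\ref{prop:ka}, $H_1=p>0$ and $H_2=p^2w>0$. Sylvester's determinant identity gives $H_1H_3=H_2^2(-\log H_2)''$, so
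\[
H_3=p^3w^2\bigl(2w-(\log w)''\bigr)>0 .
\]
Thus $p$ is strictly $\PF_3$.

Since $p$ is strongly log-concave, $\hat p$ is entire. If $p$ were $\PF_\infty$, the entire function in Proposition~\ref{prop:sch} could have no zeros. Then $p$ would be normal, contradicting $w''>0$.
\end{proof}

\section{Discussion and open problems}
\label{sec:disc}

Theorem~\ref{thm:main} has no analogue for higher derivatives: $w_c^{(n)}$ changes sign for every $n\ge3$. Indeed, $w_c'$ is bounded and not constant. If $w_c^{(n)}$ had one sign, every finite difference of $w_c'$ of order $n-3$ would be bounded and either convex or concave, hence constant. Then $w_c'$ would be a polynomial, which is impossible.

The approach to \eqref{eq:conj} suggested in \cite{BW} was to prove convexity of the curvature for finite sums of independent exponential variables. For arbitrary rates this is false. The densities $p_n$ of $\xi_0+n^{-1/2}\sum_{k=1}^n(\xi_k-1)$ converge pointwise to $e^{1/2-t}\Phi(t-1)$. The curvature of this limit is bounded and not constant, so it is not convex. Convexity of the curvature of $p_n$ means that the fourth differences of $-\log p_n$ are nonnegative, a property that passes to pointwise limits. It therefore fails for all large $n$. So total positivity alone cannot give convexity of $v_c$. In our proof the additional input is the Airy equation, through \eqref{eq:id2}.

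Balabdaoui and Wellner also factor the normal density as $\phi_1(x)=\frac12g_N(x)g_N(-x)$, where
\[
g_N(x)=(2/\pi)^{1/4}\exp\Bigl(\frac{\pi^2}{12}+x-\int_0^{e^x}\frac{\log(1+t)}t\dd t\Bigr).
\]
Their question (b) asks whether $g_N\in\PF_\infty$.

\begin{proposition}
The function $g_N$ is not $\PF_\infty$.
\end{proposition}

\begin{proof}
The curvature of $g_N$ is $e^x/(1+e^x)$, so $-\log g_N(x)\sim x^2/2$ as $x\to\infty$. Hence $\hat g_N(s)$ is finite for $s\ge0$, and $\log\hat g_N(s)\sim s^2/2$ as $s\to\infty$. Suppose that $g_N\in\PF_\infty$, and apply Proposition~\ref{prop:sch} to the normalized function. The entire function there has no positive zeros, so all $b_k\ge0$. By dominated convergence $\sum_k(b_ks-\log(1+b_ks))=o(s^2)$, and therefore $\alpha=1/2$. It follows that $|\hat g_N(iu)|\le Ce^{-u^2/2}$ for real $u$, so $g_N$ extends to an entire function. All poles of $(\log g_N)''$ are then double. But $e^x/(1+e^x)$ has a simple pole at $i\pi$.
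\end{proof}

Several problems remain. By Theorem~\ref{thm:pf3} there is a largest $m$ for which $f\in\PF_m$, and $m\ge3$; we have not determined it. We do not know whether the characteristic function of $Z_1$ has only real zeros, a property that would strengthen Corollary~\ref{cor:vz}(ii). Finally, our method depends on the explicit transform \eqref{eq:fc}. It does not apply to the limit law in convex function estimation, about which the questions raised at the end of \cite{BW} are left untouched.

\end{document}
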